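\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{example}{Example}
\newtheorem{fact}{Fact}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\Bary}{Bary}
\newcommand{\SA}{\mathsf{SA}}

\title{The Decidability Frontier of Condition-Based Set Agreement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In $k$-set agreement, asynchronous processes propose values and must decide on at most $k$ of them. When $f\ge k$ processes may crash, this is possible only if the inputs are promised to lie in a suitable set of vectors, called a condition. For consensus ($k=1$), the suitable conditions are recognized by a simple graph test. The search for a corresponding characterization for $k\ge2$ goes back to 2002. We determine exactly when an effective characterization exists. With $m>k$ possible values, solvability under a given finite condition is undecidable if and only if $k\ge3$, $f\ge2k-2$, and either $k$ is odd or $m\ge k+2$. For $f\le 2k-3$ it is decidable in polynomial time, and for $f=k\ge3$ it is equivalent to an explicit system of linear equations over the integers. We also show that, for all $f\ge k\ge2$, deciding from a single snapshot of the inputs does not suffice, although it always does for consensus.
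\end{abstract}

\section{Introduction}

Asynchronous processes that may crash cannot always agree. Consensus is impossible with one crash \cite{FLP}, and $k$-set agreement \cite{Cha}, which allows up to $k$ different decisions, is impossible with $k$ crashes \cite{BG,HS,SZ}. These results assume that every combination of inputs may occur. Often more is known: the inputs may be readings of the same quantity, or votes with a clear winner. The \emph{condition-based approach} of Most\'efaoui, Rajsbaum and Raynal \cite{MRR} models such knowledge by a set $C$ of possible input vectors, and asks which sets make agreement possible.

For consensus the answer is known \cite{MRR}. Form a graph on the partial input vectors that a process may observe. Consensus is solvable if and only if the vectors in each connected component have a value in common, and in that case a process can decide from one snapshot of the inputs. Most\'efaoui, Rajsbaum, Raynal and Roy \cite{MRRR} took up the same question for $k$-set agreement. They identified a class of conditions that suffice, and gave evidence that no other condition does by proving this in the wait-free case. To our knowledge, the question has remained open for general $k$ and a general number $f$ of crashes.

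In this paper we determine for which parameters the solvable conditions have a characterization that can be checked by an algorithm. Fix $k$, $f$ and the number $m>k$ of values. For $k\ge3$ there is a sharp threshold. Up to $2k-3$ crashes, solvability is decidable in polynomial time. From $2k-2$ crashes on it is undecidable, with one exception: it stays decidable for every $f$ when $k$ is even and $m=k+1$. The case $k=2$ is always decidable, and is NP-hard from four values on. For instance, the conditions that allow $3$-set agreement with three crashes are recognized by solving linear equations, while no algorithm recognizes those that allow it with four. In particular, no class of conditions defined by a finite combinatorial test can be the general answer to the question of \cite{MRRR}.

The proof relates conditions to the problem of extending a continuous map from a subcomplex to a whole complex. That solvability has a topological description is to be expected \cite{HS}. The difficulty is that the task is fixed, so a hard instance has to be written entirely in the input vectors, using the same few values that the processes are allowed to decide. Moreover, a sharp threshold requires that $f$ crashes represent a complex of dimension exactly $f$. Our main construction achieves both. It assigns a periodic word to each vertex of a complex, and forms the input vectors by splicing the words of a simplex at no more than $f$ cut points.

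\subsection{Related Work}

The closest works are \cite{MRR,MRRR}, discussed above, and that of Attiya and Avidor \cite{AA}, who characterize the input restrictions under which $n+1$ processes can solve $n$-set agreement wait-free. Bonnet and Raynal \cite{BR} define further families of conditions for set agreement and use them to speed up synchronous protocols. Friedman et al.\ \cite{FMRR} relate conditions for agreement to error-correcting codes.

Gafni and Koutsoupias \cite{GKo} and Herlihy and Rajsbaum \cite{HR} show that solvability of arbitrary tasks is undecidable. They encode a group in the output complex of the task. This is not available for set agreement, whose output complex is a fixed skeleton of a simplex. Our Proposition~\ref{prop:top} adapts the asynchronous computability theorem \cite{HS} to conditions by standard methods \cite{BGLR,HKR}. Related characterizations for resilient systems appear in \cite{GKu,SHG}, and homological obstructions to solvability appear in \cite{Hav}.

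We rely on known results about the extension problem, due to \v{C}adek et al.\ \cite{CKMVW}, Vok\v{r}\'inek \cite{Vok}, and Filakovsk\'y and Vok\v{r}\'inek \cite{FV}, and about equations in free groups \cite{DGH,KLMT}. They are stated below as Facts. Franek and Kr\v{c}\'al \cite{FK} used the extension problem in a similar way to classify a different problem, the robust satisfiability of systems of equations.

\section{Model}\label{sec:model}

There are $n$ deterministic asynchronous processes, of which at most $f<n$ may crash. They communicate through read/write registers, and may therefore use atomic snapshots \cite{Snap}. A process is \emph{correct} in an execution if it takes infinitely many steps, and \emph{faulty} otherwise. Inputs come from a finite set $V=\{1,\dots,m\}$.

\subsection{Conditions and views}

A \emph{condition} is a nonempty set $C\subseteq V^n$. For $J,J'\in(V\cup\{\bot\})^n$ we write $J\le J'$ if $J'$ agrees with $J$ wherever $J$ is not $\bot$, and we let $\val(J)\subseteq V$ be the set of values that appear in $J$. A \emph{view} of $C$ is a vector $J$ with at most $f$ entries $\bot$ such that $J\le I$ for some $I\in C$. The \emph{input} of an execution lists the inputs of the processes, with $\bot$ for those that take no step.

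\begin{definition}\label{def:solv}
An execution is \emph{admissible} if it has at most $f$ faulty processes and its input is a view of $C$. The condition $C$ is \emph{$(k,f)$-solvable} if there is a protocol such that, in every admissible execution with input $J$,
\begin{itemize}
\item[(a)] every correct process decides,
\item[(b)] every decision is in $\val(J)$, and
\item[(c)] at most $k$ different values are decided.
\end{itemize}
\end{definition}

Condition-based protocols are often required to remain safe on inputs outside $C$. Section~\ref{sec:ext} shows that this requirement does not change which conditions are solvable.

\begin{example}[cf.\ \cite{BR}]\label{ex:max}
Let $C$ consist of the vectors whose $k$ largest distinct values (all values, if there are fewer) occupy more than $f$ entries in total. Each process writes its input, waits until it sees $n-f$ inputs, and decides the largest of them. This is one of the $k$ largest values of the input vector, so $C$ is $(k,f)$-solvable.
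\end{example}

\subsection{Valid maps}

All complexes are finite simplicial complexes. We use the same symbol for a complex, or a simplex, and its geometric realization. We write $\Bary^N$ for the $N$th barycentric subdivision, of a complex or of a simplicial map. We use standard homotopy theory \cite{Hat,May}. In particular, by the homotopy extension property, whether a map extends from a subcomplex depends only on its homotopy class.

For nonempty $S\subseteq V$, let $Y(S)$ be the complex whose simplices are the nonempty subsets of $S$ with at most $k$ elements. It is homotopy equivalent to a wedge of $\binom{|S|-1}{k}$ spheres of dimension $k-1$, and so is $(k-2)$-connected.

The \emph{view complex} $K$ of $C$ has the views as vertices and the sets $\{J_0<\dots<J_d\}$ as simplices. It has dimension $f$, and for fixed $f$ it can be computed from $C$ in polynomial time. For a simplex $\sigma$ of $K$, put $\val(\sigma):=\val(\max\sigma)$.

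\begin{definition}
A continuous map $g:K\to Y(V)$ is \emph{valid} if $g(\sigma)\subseteq Y(\val(\sigma))$ for every simplex $\sigma$ of $K$. The \emph{depth} of $C$ is the least $N$ for which there is a valid simplicial map $\Bary^NK\to Y(V)$, or $\infty$ if there is none.
\end{definition}

\begin{proposition}\label{prop:top}
The following are equivalent: (i) $C$ is $(k,f)$-solvable; (ii) there is a valid map; (iii) $C$ has finite depth.
\end{proposition}

\begin{proof}
(ii)$\Rightarrow$(iii). Let $g$ be valid, with barycentric coordinates $g_v$. The open sets $\{g_v>0\}$ cover $K$. For large $N$, the closed star of each vertex $u$ of $\Bary^NK$ lies in one of them, and we let $\delta(u)$ be the corresponding value $v$. Let $\tau\subseteq\sigma$ be a simplex of $\Bary^NK$ and let $x\in\tau$. The values of $\delta$ on the vertices of $\tau$ lie in the support of $g(x)$, which is a simplex of $Y(\val(\sigma))$. So $\delta$ is simplicial and valid.

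(iii)$\Rightarrow$(i). Given a valid simplicial map $\delta:\Bary^NK\to Y(V)$, each process does the following.
\begin{enumerate}
\item Write the input, and take snapshots until one has at most $f$ entries $\bot$. Call it $u^0$.
\item For $r=1,\dots,N$, write $u^{r-1}$ in the $r$th of $N$ further arrays, take a snapshot of that array, and let $u^r$ be the set of non-$\bot$ entries seen.
\item Decide $\delta(u^N)$.
\end{enumerate}
Consider an admissible execution with input $J$. Every correct process decides. Snapshots of an array are totally ordered, so the vectors $u^0$ form a simplex $\sigma$ of $K$ with $\max\sigma\le J$. For the same reason, by induction on $r$, the sets $u^r$ form a simplex of $\Bary^r\sigma$. Hence the decisions form a simplex of $Y(\val(J))$.

(i)$\Rightarrow$(ii). Let $\Pi$ be a protocol for $C$. Say that a view has \emph{rank} $r$ if it has $n-f+r$ entries other than $\bot$. Consider the following task for $f+1$ simulators $q_0,\dots,q_f$. The input of $q_r$ is a view of rank $r$, and the inputs of the participating simulators form a simplex $\sigma$ of $K$. They must output at most $k$ different values, all in $\val(\sigma)$. The input complex of this task is $K$. We claim that the task is wait-free solvable.

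We use the BG simulation \cite{BG,BGLR}, in which each simulator runs one thread for each simulated process. The simulation guarantees that the simulated steps form an execution of $\Pi$, that a simulator that stops blocks at most one thread, and that a thread run forever by some simulator advances forever unless it is blocked in this way. Each simulator first writes its view. It then repeatedly reads the views written so far, and tries to advance the thread of every process that has a value in the largest of them, with that value as input. The views are totally ordered, so these inputs are consistent. A simulator outputs the first simulated decision that it sees, and stops.

Let $J$ be the largest view ever written, and let $r$ be its rank. At most $r+1$ simulators write a view. Suppose that one of them runs forever without output. It eventually runs all $n-f+r$ threads of $J$, and at most $r$ of them are blocked. The simulated execution is then admissible, so an unblocked thread decides, a contradiction. Next, all outputs are decisions in some finite prefix of the simulated execution. Running the processes of $J$ fairly extends this prefix to an admissible execution with input $J$. So there are at most $k$ different outputs, all in $\val(J)\subseteq\val(\sigma)$. This proves the claim.

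By the asynchronous computability theorem \cite{HS}, a wait-free solvable task has a simplicial map from a subdivision of its input complex to its output complex that sends the subdivision of each input simplex to outputs allowed for that simplex. Dropping the names of the simulators from the outputs gives a valid map.
\end{proof}

For $k=1$ the complex $Y(V)$ is discrete, and Proposition~\ref{prop:top} is the graph test of \cite{MRR}.

\section{Main Results}\label{sec:results}

Let $\SA(k,f,m)$ be the following problem: given $n>f$ and the list of vectors of a condition $C\subseteq\{1,\dots,m\}^n$, decide whether $C$ is $(k,f)$-solvable. If $f<k$ or $m\le k$, every condition is solvable by Example~\ref{ex:max}, and the case $k=1$ is settled in \cite{MRR}. Our main theorem covers all other cases.

\begin{theorem}\label{thm:main}
Let $f\ge k\ge2$ and $m\ge k+1$.
\begin{itemize}
\item[(a)] If $k\ge3$, $f\ge2k-2$, and either $k$ is odd or $m\ge k+2$, then $\SA(k,f,m)$ is undecidable.
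\item[(b)] If $k\ge3$ and $f\le2k-3$, then $\SA(k,f,m)$ is decidable in polynomial time.
\item[(c)] If $k\ge4$ is even and $m=k+1$, then $\SA(k,f,m)$ is decidable.
\item[(d)] $\SA(2,f,m)$ is decidable in polynomial time if $m=3$. It is NP-hard and in PSPACE if $m\ge4$.
\end{itemize}
Thus $\SA(k,f,m)$ is undecidable exactly in case (a).
\end{theorem}

Undecidability also holds if we fix the number of processes and let the number of values vary.

\begin{corollary}\label{cor:fixedn}
Fix $k\ge3$, $f\ge2k-2$ and $n\ge(k+3)(f^2+3f+1)$. It is undecidable whether a given condition for $n$ processes, over a given finite set of values, is $(k,f)$-solvable.
\end{corollary}

When $f=k\ge3$, the first number of crashes at which a condition is needed, the characterization can be written out. Let $\mu(J)$ be the largest value in $\val(J)$. Orient each simplex $\tau=\{J_0<\dots<J_d\}$ of $K$ by its order, and let $\mu_\#(\tau)$ be the oriented simplex $[\mu(J_0),\dots,\mu(J_d)]$, taken to be $0$ if a value repeats. The system $E(C)$ has one unknown $z_\tau$ for each $(k-1)$-simplex $\tau$ of $K$. This unknown is an integer combination of the oriented $(k-1)$-simplices of $Y(\val(\tau))$. The equations are
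\begin{align}
\partial z_\tau&=\partial\mu_\#(\tau)&&\text{for every $(k-1)$-simplex $\tau$ of $K$},\label{eq:one}\\
\sum_{j=0}^k(-1)^jz_{\sigma\setminus\{J_j\}}&=0&&\text{for every $k$-simplex $\sigma=\{J_0<\dots<J_k\}$ of $K$}.\label{eq:two}
\end{align}

\begin{theorem}\label{thm:linear}
Let $f\ge k\ge2$. If $C$ is $(k,f)$-solvable, then $E(C)$ has a solution. The converse holds if $f=k\ge3$, and also if $k=2$ and $m=3$. For fixed $k$ and $f$, whether $E(C)$ has a solution can be decided in polynomial time, even if $m$ is part of the input.
\end{theorem}

A condition has depth $0$ exactly when the processes can decide by applying a common function to one snapshot of the inputs, as in Example~\ref{ex:max}. For consensus every solvable condition has depth $0$, so this is the natural candidate for a general characterization. It fails for all $f\ge k\ge2$, including the decidable cases.

\begin{theorem}\label{thm:depth}
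For all $f\ge k\ge2$ there is $c>0$ such that, for infinitely many $n$, some $(k,f)$-solvable condition $C\subseteq\{1,\dots,k+1\}^n$ has depth at least $2^{cn}$. In case (a) of Theorem~\ref{thm:main}, no computable function of $n$ bounds the depth of the solvable conditions.
\end{theorem}

Theorem~\ref{thm:main} and Corollary~\ref{cor:fixedn} are proved in Section~\ref{sec:main}, except for the case $m=3$ of part (d), which follows from Theorem~\ref{thm:linear}. Theorems~\ref{thm:linear} and \ref{thm:depth} are proved in Sections~\ref{sec:linear} and \ref{sec:depth}.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

We begin with the simplest instance of the construction. Take two words of length $n$, and consider the vectors that follow the first word up to a cut point and the second word after it. Moving the cut by one position changes at most one entry, so one crash can hide the move. These vectors therefore behave like an edge between the two words. With $f+1$ words there are $f$ cuts, and $f$ crashes can hide a move of all of them at once, so the vectors behave like an $f$-simplex. We do this for every simplex of a given complex. If the words are long and periodic, each view still reveals a face of the simplex that it came from, so no unwanted connections arise.

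\subsection{Encoding a complex in a condition}\label{sec:encode}

Let $X$ be a complex of dimension at most $f$ with a linearly ordered vertex set $W\supseteq V$. Assume that the subcomplex of $X$ induced by $V$ is $Y(V)$. A \emph{code} of length $\ell$ over a set of values $U\supseteq V$ is a family of distinct words $c_w\in U^\ell$, for $w\in W$, such that
\begin{itemize}
\item $c_v=(v,\dots,v)$ for $v\in V$, and
\item $c_w$ contains every value of $V$ for $w\notin V$.
\end{itemize}
We use two codes. In the \emph{short-alphabet code}, $U=V$ and $\ell=m+\lceil\log_2|W|\rceil$, and for $w\notin V$ the word $c_w$ is $1,\dots,m$ followed by a binary name of $w$ written with the values $1$ and $2$. In the \emph{short-word code}, $U=W$ and $\ell=m+1$, and $c_w=(1,\dots,m,w)$ for $w\notin V$.

Let $B:=f^2+3f+1$ and $n\ge B\ell$. Repeat each $c_w$ periodically to length $n$, and divide the first $B\ell$ positions into $B$ consecutive \emph{blocks} of length $\ell$. A \emph{splice} is a nondecreasing sequence $s\in W^n$ whose set of entries is a simplex of $X$. Define
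\[
I_s[i]:=c_{s_i}[i]\quad(1\le i\le n),\qquad C_X:=\{I_s: s\text{ is a splice}\}\subseteq U^n .
\]
Each simplex gives at most $(n+1)^f$ splices. So for fixed $f$, the condition $C_X$ can be listed in time polynomial in $n$ and the size of $X$. Let $K$ be its view complex.

\begin{lemma}\label{lem:decode}
If there is a retraction $r:X\to Y(V)$, then $C_X$ is $(k,f)$-solvable.
\end{lemma}

\begin{proof}
For a view $J$, let $T(J)$ be the set of vertices $w$ such that $J$ equals $c_w$ on at least $f+1$ whole blocks. We claim that $T(J)$ is a simplex of $X$. Let $J\le I_s$. The sequence $s$ changes at most $f$ times, so it is constant on all but at most $f$ blocks. If $w\in T(J)$, then $J$ equals $c_w$ on a block where $s$ is constant. Since the codewords are distinct, $w$ is an entry of $s$. It remains to see that $T(J)\ne\emptyset$. There are at least $B-2f=f(f+1)+1$ blocks on which $s$ is constant and $J$ has no $\bot$. As $s$ has at most $f+1$ distinct entries, one entry accounts for at least $f+1$ of these blocks. This proves the claim.

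If $J\le J'$, then $T(J)\subseteq T(J')$. So $T$ defines a simplicial map $t:K\to\Bary X$, which sends each simplex $\sigma$ into the simplex $T(\max\sigma)$ of $X$. We check that $r\circ t$ is valid. Let $J=\max\sigma$. If $T(J)\not\subseteq V$, then $J$ contains a whole codeword $c_w$ with $w\notin V$. Hence $V\subseteq\val(J)$, and $r(t(\sigma))\subseteq Y(V)\subseteq Y(\val(J))$. If $T(J)\subseteq V$, then $T(J)$ is a simplex of the induced subcomplex $Y(V)$, so $r$ fixes it pointwise. Also $T(J)\subseteq\val(J)$, so again $r(t(\sigma))\subseteq Y(\val(J))$. The lemma follows from Proposition~\ref{prop:top}.
\end{proof}

For the converse we need a map from $X$ to $K$. Let $X'$ be the $n$th \emph{edgewise subdivision} of $X$ \cite{EG}. It is obtained by cutting each simplex along all hyperplanes on which a sum of consecutive barycentric coordinates is a multiple of $1/n$. It divides each $d$-simplex into $n^d$ simplices of dimension $d$.

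\begin{lemma}\label{lem:encode}
There is a simplicial map $h:\Bary X'\to K$ with the following property: for every simplex $S$ of $Y(V)$, each vertex of $\Bary X'$ that lies in $S$ is sent to a view $J$ with $\val(J)\subseteq S$.
\end{lemma}

\begin{proof}
As in necklace splitting \cite{Alon}, we read a point of a simplex as a way of cutting an interval. For $x\in X$ with barycentric coordinates $(x_w)_{w\in W}$, put
\[
a_w(x):=n\sum_{u<w}x_u,\qquad b_w(x):=a_w(x)+nx_w .
\]
The intervals $[a_w(x),b_w(x)]$ cover $[0,n]$ and have disjoint interiors. At most $f+1$ of them have positive length, so they determine at most $f$ cut points in $(0,n)$. For $1\le i\le n$, let
\[
Z_{i,w}:=\{x\in X: a_w(x)\le i-1\text{ and }b_w(x)\ge i\}.
\]
These sets are subcomplexes of $X'$, and for fixed $i$ they are pairwise disjoint. For a simplex $\tau$ of $X'$, set $J_\tau[i]:=c_w[i]$ if $\tau\subseteq Z_{i,w}$, and $J_\tau[i]:=\bot$ if there is no such $w$.

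Take $x$ in the relative interior of $\tau$, so that $\tau\subseteq Z_{i,w}$ if and only if $x\in Z_{i,w}$. Then $J_\tau[i]=\bot$ exactly when the open interval $(i-1,i)$ contains a cut point of $x$. This happens for at most $f$ positions $i$. Let $s_i$ be the vertex $w$ with $a_w(x)\le i-1<b_w(x)$. Then $s$ is a splice with entries in the support of $x$, and $J_\tau\le I_s$. So $J_\tau$ is a view.

If $\tau\subseteq\tau'$, then $J_{\tau'}\le J_\tau$. Hence $\tau\mapsto J_\tau$ is a simplicial map $h:\Bary X'\to K$. Finally, if $\tau$ lies in a simplex $S$ of $Y(V)$, then the entries of $s$ are in $S$. Their codewords are constant, so $\val(J_\tau)\subseteq\val(I_s)\subseteq S$.
\end{proof}

\begin{proposition}\label{prop:retract}
$C_X$ is $(k,f)$-solvable if and only if $Y(V)$ is a retract of $X$.
\end{proposition}

\begin{proof}
One direction is Lemma~\ref{lem:decode}. For the other, Proposition~\ref{prop:top} gives a valid map $g:K\to Y(U)$. Any function $U\to V$ that fixes $V$ induces a simplicial map $\pi:Y(U)\to Y(V)$. By Lemma~\ref{lem:encode}, the map $\pi\circ g\circ h:X\to Y(V)$ sends every simplex of $Y(V)$ into itself. Its restriction to $Y(V)$ is therefore homotopic to the identity, along straight lines. So the identity of $Y(V)$ extends to $X$.
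\end{proof}

An instance of the \emph{extension problem} for a complex $Z$ consists of complexes $A\subseteq X_0$ and a simplicial map $\varphi:A\to Z$. The question is whether $\varphi$ extends to a continuous map $X_0\to Z$. We pass from extensions to retractions by the usual mapping cylinder argument (see, e.g., \cite{Sko}), which we include in order to track dimensions.

Order the vertices of $A$, and assume that $A$ and $Z$ are disjoint. The \emph{cylinder} $M(\varphi)$ consists of $Z$ and all faces of the sets
\[
\{a_0,\dots,a_j\}\cup\{\varphi(a_j),\dots,\varphi(a_d)\},\qquad \{a_0<\dots<a_d\}\in A,\quad 0\le j\le d .
\]
Both $A$ and $Z$ are induced subcomplexes of $M(\varphi)$. Applying $\varphi$ to the vertices of $A$ and fixing those of $Z$ gives a simplicial retraction $\rho:M(\varphi)\to Z$. The displayed sets are the images of the simplices in the standard triangulation of $A\times[0,1]$, so the inclusion of $A$ is homotopic to $\varphi$ in $M(\varphi)$.

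\begin{proposition}\label{prop:reduce}
Fix $f\ge k\ge2$ and $m\ge k+1$. The extension problem for $Y(V)$ with $\dim X_0\le f$ reduces in polynomial time to $\SA(k,f,m)$. It also reduces to $(k,f)$-solvability for any fixed number $n\ge(m+1)B$ of processes, with the set of values part of the input.
\end{proposition}

\begin{proof}
Delete the $f$-simplices of $A$ from both $A$ and $X_0$. They are maximal in $X_0$ and $\varphi$ is already defined on them, so the answer does not change. Now $\dim A\le f-1$. Hence $X:=X_0\cup_AM(\varphi)$ has dimension at most $f$, and $V$ induces $Y(V)$ in it. An extension of $\varphi$ combines with $\rho$ to give a retraction $X\to Y(V)$. Conversely, the restriction of such a retraction to $A$ is homotopic to $\varphi$ and extends to $X_0$, so $\varphi$ extends as well. Now apply Proposition~\ref{prop:retract}. Use the short-alphabet code with $n=B\ell$ for the first claim, and the short-word code for the second.
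\end{proof}

\subsection{Theorem~\ref{thm:main}, the undecidable case}

\begin{fact}[{\cite[Theorem 1.1(a)]{CKMVW}, in the form of \cite[Theorem 1.2]{Sko}}]\label{fact:undec}
Let $d\ge2$. Let $Z_d$ be the boundary of a $(d+1)$-simplex if $d$ is even, and a wedge of two such spheres if $d$ is odd. The extension problem for $Z_d$ with $\dim X_0\le2d$ is undecidable.
\end{fact}

Assume the hypotheses of part (a) and let $d:=k-1$, so that $2d\le f$. The complex $Y(V)$ is homotopy equivalent to a wedge of $\binom{m-1}{k}$ spheres of dimension $d$. There is at least one sphere. If $d$ is odd, then $m\ge k+2$ and there are at least two. So there are maps $\iota:Z_d\to Y(V)$ and $p:Y(V)\to Z_d$ with $p\circ\iota$ homotopic to the identity. By simplicial approximation we may take $\iota$ to be simplicial on $\Bary^jZ_d$, for a fixed $j$.

A map $\varphi:A\to Z_d$ extends to $X_0$ if and only if $\iota\circ\varphi$ does: compose an extension with $\iota$ in one direction and with $p$ in the other. Moreover, $\iota\circ\varphi$ is homotopic to the simplicial map $\iota\circ\Bary^j\varphi$ on $\Bary^jA\subseteq\Bary^jX_0$. By Fact~\ref{fact:undec}, the extension problem for $Y(V)$ is thus undecidable in dimension at most $f$. The first claim of Proposition~\ref{prop:reduce} gives part (a). The second claim, with $m=k+2$, gives Corollary~\ref{cor:fixedn}.

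\subsection{Theorem~\ref{thm:main}, at most $2k-3$ crashes}

By a \emph{diagram} we mean a complex $P(V)$ with subcomplexes $P(S)$, for nonempty $S\subseteq V$, such that $P(S)\subseteq P(S')$ whenever $S\subseteq S'$. We need the following special case of an algorithm for diagrams over a finite category.

\begin{fact}[{\cite[Theorem 1.1]{FV}}]\label{fact:diag}
Fix $V$ and $e\ge1$. Let $P$ and $Q$ be diagrams such that $\dim P(V)\le2e$ and every $Q(S)$ is $e$-connected. Let $A$ be a common subcomplex of all $P(S)$ and all $Q(S)$. Suppose that each simplex $\sigma$ of $P(V)$ outside $A$ has a nonempty set $S_\sigma$ such that $\sigma\in P(S)$ if and only if $S\supseteq S_\sigma$. Then one can decide in polynomial time whether there is a continuous map $P(V)\to Q(V)$ that fixes $A$ and sends each $P(S)$ into $Q(S)$.
\end{fact}

In the language of \cite{FV}, the hypothesis on the sets $S_\sigma$ says that $(P,A)$ is a cellular pair, and the question is whether $[P,Q]^A$ is nonempty. Applied directly to valid maps, Fact~\ref{fact:diag} reaches only $f\le2k-4$. We gain the last dimension by suspending, a device also used in \cite{FV}.

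Let $K_S$ be the subcomplex of $K$ induced by the views with $\val(J)\subseteq S$. A map is valid if and only if it sends each $K_S$ into $Y(S)$. Let $\Sigma$ denote the join with a fixed pair of points, the \emph{poles}.

\begin{lemma}\label{lem:susp}
Let $k\ge3$ and $f\le2k-3$. There is a valid map if and only if there is a map $G:\Sigma K\to\Sigma Y(V)$ that fixes the poles and sends each $\Sigma K_S$ into $\Sigma Y(S)$.
\end{lemma}

\begin{proof}
If $g$ is valid, take $G=\Sigma g$. Conversely, let $\Omega(S)$ be the space of paths in $\Sigma Y(S)$ from the first pole to the second. Let $\eta:Y(S)\to\Omega(S)$ send each point to the meridian through it. These maps commute with the inclusions for $S\subseteq S'$. Since $Y(S)$ is $(k-2)$-connected, the Freudenthal suspension theorem shows that $\eta$ is a $(2k-3)$-equivalence: it is bijective on $\pi_j$ for $j<2k-3$ and surjective for $j=2k-3$.

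Restricting $G$ to meridians gives a map $\widetilde G:K\to\Omega(V)$ with $\widetilde G(\sigma)\subseteq\Omega(\val(\sigma))$. We build a valid map $g$, together with a homotopy from $\widetilde G$ to $\eta\circ g$ that keeps each simplex $\sigma$ inside $\Omega(\val(\sigma))$. We treat the simplices in order of dimension. Suppose that both are defined on $\partial\sigma$, and put $S=\val(\sigma)$. On $\partial\sigma$ they take values in $Y(S)$ and $\Omega(S)$, respectively. Since $\dim\sigma\le2k-3$ and $\eta:Y(S)\to\Omega(S)$ is a $(2k-3)$-equivalence, the homotopy extension and lifting property \cite[Chapter 10]{May} extends both over $\sigma$, within $Y(S)$ and $\Omega(S)$.
\end{proof}

Now apply Fact~\ref{fact:diag} with $P(S)=\Sigma K_S$, $Q(S)=\Sigma Y(S)$, $e=k-1$, and $A$ the two poles. Each $Q(S)$ is $(k-1)$-connected, and $\dim P(V)=f+1\le2e$. A simplex outside $A$ is a simplex $\sigma$ of $K$, possibly joined with a pole, and it lies in $P(S)$ if and only if $S\supseteq\val(\sigma)$. Together with Lemma~\ref{lem:susp} and Proposition~\ref{prop:top}, this proves part (b).

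\subsection{Theorem~\ref{thm:main}, even $k$ and $k+1$ values}

\begin{fact}[\cite{Vok}]\label{fact:odd}
The extension problem for a sphere of odd dimension at least $3$ is decidable, with no bound on $\dim X_0$.
\end{fact}

If $m=k+1$, then $Y(V)$ is a sphere of dimension $k-1$, and $Y(S)$ is a single simplex for $S\ne V$. Let $A$ be the subcomplex of $K$ induced by the views with $\val(J)\ne V$. Then $\mu$ is a simplicial map $A\to Y(V)$. Every extension of it to $K$ is valid, because simplices outside $A$ have $\val(\sigma)=V$. Conversely, a valid map $g$ and the map $\mu$ send each $\sigma\in A$ into the same simplex $Y(\val(\sigma))$. So they are homotopic on $A$, and $\mu$ extends to $K$. Part (c) follows from Proposition~\ref{prop:top} and Fact~\ref{fact:odd}.

\subsection{Theorem~\ref{thm:main}, $2$-set agreement}

\begin{fact}\label{fact:free}
(i) Solvability of a system of equations in a free group, with each unknown restricted to a subset given by a finite automaton, is in PSPACE \cite{DGH}. (ii) Solvability of one equation in the free group on two generators is NP-hard \cite{KLMT}.
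\end{fact}

For $k=2$, the complex $Y(S)$ is the complete graph on $S$. Let $F$ be the free group with a generator $e_{uv}$ for each pair $u<v$ in $V$, and put $e_{vu}:=e_{uv}^{-1}$. A walk in $Y(S)$ spells an element of $F$. Two walks with the same endpoints spell the same element if and only if they are homotopic in $Y(S)$ with endpoints fixed.

For each pair of views $J<J'$ take an unknown $y_{JJ'}$, restricted to the elements spelled by walks from $\mu(J)$ to $\mu(J')$ in $Y(\val(J'))$. This graph is itself an automaton for the restriction. Impose the equations
\[
y_{JJ'}\,y_{J'J''}=y_{JJ''}\qquad\text{for all views }J<J'<J''.
\]
Given a valid map $g$, choose for each view $J$ a path $\gamma_J$ from $\mu(J)$ to $g(J)$ in $Y(\val(J))$. Follow $\gamma_J$, then the image under $g$ of the edge $JJ'$, and then $\gamma_{J'}$ backwards. This path is homotopic to a walk in $Y(\val(J'))$, which defines $y_{JJ'}$. The equations hold because $g$ is defined on the triangles of $K$.

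Conversely, given a solution, map each view $J$ to $\mu(J)$ and each edge along a corresponding walk. The boundary of a triangle $\sigma$ is then null-homotopic in $Y(\val(\sigma))$, so the map extends over $\sigma$ within that graph. It extends in the same way over the higher simplices, because a connected graph has $\pi_j=0$ for $j\ge2$. So the system has a solution if and only if there is a valid map, and Fact~\ref{fact:free}(i) puts $\SA(2,f,m)$ in PSPACE.

Now let $m\ge4$, and consider an equation $w(a,b,x_1,\dots,x_t)=1$ in the free group on $a,b$. Take a wedge of $3$-cycles, one for each of $a,b,x_1,\dots,x_t$. The word $w$ gives a simplicial map from a cycle of length $3|w|$ to this wedge. Let $X_0$ be the cylinder of that map, with a cone attached to the long cycle. It is a $2$-complex of polynomial size, with fundamental group $\langle a,b,x_1,\dots,x_t\mid w\rangle$. Let $A$ consist of the cycles of $a$ and $b$, and let $\varphi$ map them onto the cycles $1,2,3$ and $1,2,4$ of $Y(V)$, sending the wedge point to $1$.

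These two cycles are part of a free basis of $\pi_1(Y(V),1)$, and we identify them with $a$ and $b$. The map $\varphi$ extends if and only if the equation has a solution in $\pi_1(Y(V),1)$. This group retracts onto the subgroup generated by $a$ and $b$, so that happens if and only if the original equation has a solution. By Fact~\ref{fact:free}(ii) and Proposition~\ref{prop:reduce}, $\SA(2,f,m)$ is NP-hard.

\section{Proof of Theorem~\ref{thm:linear}}\label{sec:linear}

Suppose that $C$ is solvable, and let $\delta:\Bary^NK\to Y(V)$ be a valid simplicial map. Subdivision followed by $\delta$ gives a chain map $\psi$ from the integer chains of $K$ to those of the full simplex on $V$. It vanishes on $k$-simplices, since $Y(V)$ has none. Both $\psi$ and $\mu_\#$ preserve the augmentation and send each $\sigma$ to a chain in the full simplex on $\val(\sigma)$, which is acyclic. By the acyclic carrier theorem, there is a chain homotopy $D$ with the same carriers such that $\psi-\mu_\#=\partial D+D\partial$. Put
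\[
z_\tau:=\mu_\#(\tau)+\partial D\tau=\psi(\tau)-D\partial\tau .
\]
This is a $(k-1)$-chain of $Y(\val(\tau))$. The first expression gives \eqref{eq:one}. By the second, the left side of \eqref{eq:two} is $\psi(\partial\sigma)-D\partial\partial\sigma=\partial\psi(\sigma)=0$.

For the converse, note that $H_{k-1}(Y(S))$ is the group of $(k-1)$-cycles of $Y(S)$. In both cases of the theorem, the Hurewicz map $\pi_{k-1}(Y(S))\to H_{k-1}(Y(S))$ is an isomorphism. For $k\ge3$ this is the Hurewicz theorem. For $k=2$ and $m=3$ it holds because $Y(S)$ is a point, an edge or a circle.

Let $(z_\tau)$ be a solution. Start with the simplicial map $\mu$ on the $(k-1)$-skeleton of $K$. By \eqref{eq:one}, the chain $z_\tau-\mu_\#(\tau)$ is a cycle, so it is represented by a map from a $(k-1)$-sphere to $Y(\val(\tau))$. Add this map to $\mu$ in the interior of $\tau$, for each $\tau$. We obtain a cellular map $g$ on the $(k-1)$-skeleton that sends $\tau$ into $Y(\val(\tau))$ and has cellular chain $z_\tau$ on it. For a $k$-simplex $\sigma$, the map $g:\partial\sigma\to Y(\val(\sigma))$ has homology class zero by \eqref{eq:two}. It is therefore null-homotopic, and extends over $\sigma$ within $Y(\val(\sigma))$. If $f=k$, this defines a valid map on all of $K$. If $k=2$, the map extends over the higher simplices because each $Y(S)$ is a connected graph. In both cases $C$ is solvable by Proposition~\ref{prop:top}.

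Finally, $|\val(\tau)|\le n$, so each $z_\tau$ has at most $\binom nk$ integer coordinates. Thus $E(C)$ is a linear system of polynomial size, and its solvability over the integers can be decided in polynomial time \cite{KB}.

\section{Proof of Theorem~\ref{thm:depth}}\label{sec:depth}

Let $m=k+1$, so that $Y_0:=Y(V)$ is a $(k-1)$-sphere. By simplicial approximation, there is a triangulated $(k-1)$-sphere $R$ with simplicial maps $\alpha,\beta:R\to Y_0$ of degrees $1$ and $2$. Given $L\ge1$, take disjoint copies $Y_1,\dots,Y_L$ of $Y_0$ and $R_1,\dots,R_L$ of $R$. Let $X$ be the union of the cylinders of the maps
\[
\alpha:R_j\to Y_j\qquad\text{and}\qquad\beta:R_j\to Y_{j-1}\qquad(1\le j\le L).
\]
Then $X$ has $O(L)$ vertices and dimension at most $k\le f$, and $Y_0$ is an induced subcomplex. In $H_{k-1}(X)$ we have $[Y_j]=[R_j]=2[Y_{j-1}]$, and so $[Y_L]=2^L[Y_0]$.

Map $Y_0$ to itself by the identity, and map $Y_j$ and $R_j$ to $Y_0$ with degree $2^j$. Maps of equal degree between spheres are homotopic, so these maps extend over every cylinder. Hence $Y_0$ is a retract of $X$. By Lemma~\ref{lem:decode}, the condition $C_X$ given by the short-alphabet code is solvable. We take $n=B\ell=\Theta(\log L)$.

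Let $\delta:\Bary^NK\to Y_0$ be a valid simplicial map, and let $h$ be as in Lemma~\ref{lem:encode}. The simplicial map
\[
\delta\circ\Bary^Nh:\Bary^{N+1}X'\to Y_0
\]
sends each simplex of $Y_0$ into itself. So it has degree $1$ on $Y_0$, and degree $2^L$ on $Y_L$. The degree of a simplicial map between spheres is at most the number of top-dimensional simplices of its domain. Therefore
\[
2^L\le(k+1)\,n^{k-1}\,(k!)^{N+1}.
\]
This gives $N=\Omega(L)=2^{\Omega(n)}$, which proves the first claim.

Whether a condition has depth at most a given $N$ can be checked by finite search. A computable bound on the depth of solvable conditions would thus make $\SA(k,f,m)$ decidable. So the second claim follows from Theorem~\ref{thm:main}(a).

\section{Other Models and Generalization of Main Results}\label{sec:ext}

Our results do not depend on the details of Definition~\ref{def:solv}. We first consider guarantees outside the condition, in the style of \cite{MRR,MRRR}. The fallback used below follows the pattern of their protocols.

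\begin{proposition}
If $C$ is $(k,f)$-solvable, then there is a protocol with the following properties in every execution with at most $f$ faulty processes, whatever its input. At most $k$ values are decided, and all of them were proposed. Every correct process decides if the input is a view of $C$, or if some process decides, or if fewer than $k$ processes are faulty.
\end{proposition}

\begin{proof}
Each process performs step 1 of the protocol in Proposition~\ref{prop:top}. If $u^0$ is a view of $C$, it continues with steps 2 and 3. Otherwise it writes its input in a fallback array and waits for one of two events. If it sees an announced decision, it adopts it. If it obtains a snapshot of the fallback array with at least $n-k+1$ entries, it decides the largest entry. Every process announces its decision in a register just before deciding.

All decisions are proposed values. Let $j$ be the number of processes that never write in the fallback array. The processes that run steps 2 and 3 are among them, and their vectors $u^0$ form a simplex of $K$. So they decide at most $\min(j,k)$ values. The snapshots of the fallback array are totally ordered and have at most $n-j$ entries, so they contribute at most $\max(k-j,0)$ values. The total is at most $k$.

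If the input is a view of $C$, no process uses the fallback. If some process decides, its announcement releases all waiting processes. If fewer than $k$ processes are faulty, then either a correct process runs steps 2 and 3 and decides, or at least $n-k+1$ processes write in the fallback array.
\end{proof}

One may instead weaken validity, and allow a process to decide the input of a process that takes no step. An execution with input $J$ is consistent with every $I\in C$ above $J$. So this amounts to replacing $\val(J)$ by
\[
\val^*(J):=\bigcap_{I\in C,\ I\ge J}\val(I).
\]
All results of Section~\ref{sec:results} hold after this replacement. Proposition~\ref{prop:top} and the algorithms use only that $\val$ is monotone, efficiently computable, and has nonempty values of size at most $n$. Lemma~\ref{lem:decode} persists because $\val(J)\subseteq\val^*(J)$. Lemma~\ref{lem:encode} persists because $\val^*(J_\tau)\subseteq\val(I_s)\subseteq S$ in the last line of its proof.

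Finally, when $n>2f$, registers and asynchronous message passing simulate each other \cite{ABD}. All the conditions that we construct have $n>2f$. So the results also hold for message passing with a majority of correct processes.

\section{Conclusion}

We determined, for every $k$, $f$ and $m$, whether the conditions that allow $f$-resilient $k$-set agreement on $m$ values can be recognized by an algorithm. The graph test for consensus has a polynomial-time counterpart for $k\ge3$ up to $2k-3$ crashes, and in general no effective counterpart beyond that. Some quantitative questions remain. We have not determined the exact complexity of $\SA(2,f,m)$ for $m\ge4$, and we give no running time for even $k\ge4$ with $m=k+1$ and $f\ge2k-2$. Theorem~\ref{thm:depth} bounds the number of rounds of protocols of the form used in Proposition~\ref{prop:top}, and it would be interesting to have a similar bound for arbitrary protocols. Message passing without a correct majority is also not covered by our results.

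\end{document}
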